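# Dynamic hypersequents with common and distributed knowledge: finite analytic proofs and cut elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic hypersequent calculi are known for public announcement logic and for action model logic, in both cases with individual knowledge only. We give such a calculus for multi-agent S5 with event models, factual change, distributed knowledge and common knowledge. Its derivations are finite, it has the subformula property, all its rules are invertible, and the structural rules and cut are admissible. These facts are proved without semantics. Proof search terminates and yields countermodels. For the fragment without common knowledge we also prove an interpolation theorem that respects both polarities and agents.

## 1. Previous work and the main theorem

Lerouvillois and Poggiolesi [1] introduced dynamic hypersequents for single-agent public announcement logic over S5. Their calculus is sound and complete. It has the subformula property, height-preserving (hp) admissibility of the structural rules, hp-invertibility and syntactic cut elimination. Their list of future work includes several agents, other updates, decidability, countermodel extraction and interpolation.

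The strongest extension I know is their calculus for multi-agent action model logic over S5 [2]. Its logical rules are invertible, and its structural rules and cut are admissible. Its language has individual knowledge and events with preconditions. Lerouvillois and Straßburger [3] give a deep inference system for the logic of [1].

In all these logics, every formula reduces to a static one. With common knowledge this fails, already for public announcements [4, 5]. Announcements with common and distributed knowledge have a Hilbert system and are decidable [6]. The closest Gentzen-style results on group knowledge concern static logics:

- **Common knowledge.** Brünnler and Studer [7] prove syntactic cut elimination for an infinitary calculus. Jäger, Kretz and Studer [8] obtain a finitary cut-free calculus from the finite model property. Over S5, Hill and Poggiolesi [9] eliminate cut from a finitary calculus that has a non-analytic rule, and Rooduijn and Zenger [10] give a cyclic calculus with analytic cuts.
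- **Distributed knowledge.** Bílková, Fussner and Kuznets [11] give a terminating cut-free calculus for multi-agent S5 and prove Lyndon interpolation with agents. They discuss the difficulties of adding distributed knowledge. For S5 with distributed knowledge, Murai, Liu and Sano [12] prove the analytic cut property and Craig interpolation with agents.

**Main Theorem.** *Consider multi-agent S5 with event models, factual change, distributed knowledge and common knowledge. It has cut-free calculi $\mathsf{DT}_N$ ($1\le N\le\omega$) and $\mathsf{DT}_{\rm fin}$ with the properties below. The calculi differ only in the number of premises of the right rule for common knowledge. Except in $\mathsf{DT}_\omega$, all derivations are finite.*

1. *All the calculi have the subformula property. In each $\mathsf{DT}_N$, weakening, contraction and merge are hp-admissible, and every rule is hp-invertible.*
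2. *Cut can be eliminated from $\mathsf{DT}_\omega+\mathrm{Cut}$ by Gentzen-style reductions.*
3. *$\mathsf{DT}_{\rm fin}$ and $\mathsf{DT}_\omega$ derive the same sequents. Hence all rules of $\mathsf{DT}_{\rm fin}$ are invertible, and the structural rules and cut are admissible in it.*
4. *$\mathsf{DT}_{\rm fin}$ is sound and complete. A terminating proof search returns a derivation or a finite description of a countermodel.*
5. *The right rule of $\mathsf{DT}_{\rm fin}$ uses paths of length at most $s2^s$, where $s$ is the size of the closure of its conclusion. Any bound $2^{o(s)}$ would make the calculus unsound.*
6. *The fragment without common knowledge has Lyndon interpolation with agents.*

To my knowledge, this is the first calculus with the subformula property and cut elimination for a dynamic epistemic logic with common knowledge. On the languages of [1] and [2], all our calculi coincide, so parts 1, 2 and 4 give a single finitary calculus with all the properties listed above for those papers. Parts 4 and 6 extend termination and interpolation in [11] to distributed knowledge and events. Part 6 adds polarities to the S5 interpolation theorem in [12].

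Parts 1–3 are proved without models. When common knowledge is present, cut elimination for $\mathsf{DT}_{\rm fin}$ passes through $\mathsf{DT}_\omega$, so it is not a local rewriting of finite derivations. In that case height preservation is claimed only for the calculi $\mathsf{DT}_N$. The search procedure is not claimed to have optimal complexity.

**Sources of ideas.** Indexing formulas by lists of updates comes from [1, 13, 14]. Trees and an infinitary rule are used in [7], and truncating such a rule is the idea of [8]. Section 5 counts types in the manner of Fischer and Ladner [15]. Section 7 uses the interpolation method of Fitting and Kuznets [16]. The proofs below are self-contained.

## 2. The logic

Fix a finite set of agents. A *group* is a nonempty set of agents. Given relations $\sim_a$, put $\sim_G=\bigcap_{a\in G}\sim_a$. Formulas are given by

$$A::=p\mid\neg A\mid A\wedge A\mid D_GA\mid C_{\mathcal G}A\mid[e]A .$$

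Here $G$ is a group and $\mathcal G$ is a nonempty set of groups. The *event* $e$ is a point of a finite *event model* $E(e)$, which we regard as part of the symbol $e$.

An event model has an equivalence relation $\sim_a$ for each agent. It assigns to each of its events $f$ a formula $\mathrm{pre}(f)$ and, for each atom $p$, a formula $\mathrm{post}(f,p)$. These formulas are constructed at an earlier stage, and $\mathrm{post}(f,p)=p$ for all but finitely many $p$ (see [4, 17]). The public announcement $!B$ is the one-event model with precondition $B$ that changes no atom.

A model is $M=(W,(\sim_a)_a,V)$, where each $\sim_a$ is an equivalence relation. Atoms and Boolean connectives are interpreted as usual. The other clauses are:

- $D_GA$ holds at $w$ iff $A$ holds at every $w'\sim_Gw$.
- $C_{\mathcal G}A$ holds at $w$ iff $A$ holds at every world reachable from $w$ in one or more steps of $\bigcup_{G\in\mathcal G}\sim_G$.
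- $[e]A$ holds at $w$ iff $M,w\models\mathrm{pre}(e)$ implies $M\otimes E(e),(w,e)\models A$.

The worlds of $M\otimes E$ are the pairs $(w,f)$ with $M,w\models\mathrm{pre}(f)$. Its relations are defined componentwise, and $p$ holds at $(w,f)$ iff $M,w\models\mathrm{post}(f,p)$.

Individual knowledge is $K_a=D_{\{a\}}$. Ordinary common knowledge is the case where $\mathcal G$ consists of singletons. In general, $C_{\mathcal G}$ is the common distributed knowledge of [18]. We write $\Box$ for any $D_G$ or $C_{\mathcal G}$.

### Histories, entries and routes

A *history* is a finite list of events $\alpha=e_1\cdots e_k$. The empty history is $\varepsilon$. A history $\beta=f_1\cdots f_k$ is *parallel* to $\alpha$ if $E(f_i)=E(e_i)$ for all $i$. If moreover $e_i\sim_Gf_i$ for all $i$, we write $\alpha\sim_G\beta$.

An *entry* is a pair $\alpha{:}A$. It is *modal* if $A$ has the form $\Box B$. Put

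$$\mathrm{Pre}(e_1\cdots e_k)=\{\,e_1\cdots e_{i-1}{:}\mathrm{pre}(e_i)\mid 1\le i\le k\,\}.$$

A *route* of length $n\ge1$ for $\alpha{:}\Box A$ is a sequence $(G_1,\alpha_1)\cdots(G_n,\alpha_n)$ such that

$$\alpha=\alpha_0\sim_{G_1}\alpha_1\sim_{G_2}\cdots\sim_{G_n}\alpha_n .$$

For $\Box=D_G$ we require $n=1$ and $G_1=G$. For $\Box=C_{\mathcal G}$ we require $G_i\in\mathcal G$ for all $i$.

Define *weights* by

$$|p|=1,\quad|\neg A|=|\Box A|=|A|+1,\quad|A\wedge B|=|A|+|B|+1,\quad|[e]A|=|E(e)|+|A|+1.$$

Here $|E|$ is one plus the total weight of the preconditions and nontrivial postconditions of $E$. The entry $e_1\cdots e_k{:}A$ has weight $|A|+\sum_i|E(e_i)|$. If $\beta$ is parallel to $\alpha$, then every member of $\mathrm{Pre}(\beta)$ is lighter than $\alpha{:}A$.

We evaluate an entry at any world of $M$, whether or not its history can be executed there. The definition is by recursion on weight:

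- $w\Vdash\varepsilon{:}p$ iff $w\in V(p)$.
- $w\Vdash\alpha e{:}p$ iff $w\Vdash\alpha{:}\mathrm{post}(e,p)$.
- Negation and conjunction are classical, with the history fixed.
- $w\Vdash\alpha{:}[e]A$ iff $w\Vdash\alpha{:}\mathrm{pre}(e)$ implies $w\Vdash\alpha e{:}A$.
- $w\Vdash\alpha{:}\Box A$ iff $w_n\Vdash\alpha_n{:}A$ for every route and every chain $w=w_0\sim_{G_1}\cdots\sim_{G_n}w_n$ such that $w_i\Vdash\mathrm{Pre}(\alpha_i)$ for $1\le i\le n$.

For $\alpha=e_1\cdots e_k$, let $M^\alpha=M\otimes E(e_1)\otimes\cdots\otimes E(e_k)$. We write its worlds as pairs $(w,\beta)$ with $\beta$ parallel to $\alpha$.

**Lemma 1.** *(a) $(w,\alpha)$ is a world of $M^\alpha$ iff $w\Vdash\mathrm{Pre}(\alpha)$. (b) If it is, then $M^\alpha,(w,\alpha)\models A$ iff $w\Vdash\alpha{:}A$. In particular, $M,w\models A$ iff $w\Vdash\varepsilon{:}A$.*

*Proof.* Part (a) follows by applying (b) successively to the members of $\mathrm{Pre}(\alpha)$. We prove (b) by induction on the weight of $\alpha{:}A$. Thus (a) is available for every history parallel to $\alpha$.

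In $M^\alpha$ we have $(w,\beta)\sim_G(w',\gamma)$ iff $w\sim_Gw'$ and $\beta\sim_G\gamma$. So the routes and chains in the modal clause describe exactly the paths from $(w,\alpha)$ over which $\Box$ quantifies. Each clause for $\Vdash$ now becomes the corresponding clause for $\models$, by the induction hypothesis for the lighter entries. In the case $[e]A$, note that $(w,\alpha e)$ exists whenever the precondition holds at $(w,\alpha)$. ∎

## 3. The calculi

A *signed entry* is $+u$ or $-u$, where $u$ is an entry. The signs stand for the left and right of the sequent arrow. We write $\bar t$ for $t$ with the opposite sign.

A *dynamic tree-hypersequent*, or simply a *sequent*, is a finite nonempty undirected tree. Its edges are labelled by groups. Its vertices, called *rows*, carry finite multisets of signed entries. Isomorphic sequents are identified. We write $H,t@x$ for $H$ with $t$ added to row $x$.

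For rows $x,y$, write $x\sim_Gy$ if every label on the path from $x$ to $y$ includes $G$. This is an equivalence relation. Paths in a tree are unique, so $\sim_G=\bigcap_{a\in G}\sim_{\{a\}}$.

A *realisation* of $H$ is a map $\iota$ from its rows to the worlds of a model such that:

- $\iota x\sim_G\iota y$ for each edge $xy$ labelled $G$;
- $\iota x\Vdash u$ for each $+u$ in $x$, and $\iota x\nVdash u$ for each $-u$ in $x$.

A sequent is *valid* if it has no realisation. By Lemma 1, a formula $A$ is valid iff the single row $\{-\varepsilon{:}A\}$ is valid.

**Relation to [1].** Grouping a row's entries by history gives a dynamic sequent. With one agent, the shape of the tree is immaterial and we obtain a dynamic hypersequent. In [1], a component indexed by $\alpha$ also asserts that $\alpha$ is executable. We express this by adding $+\mathrm{Pre}(\alpha)$ to the row, which makes the rules (New) and (Recall) unnecessary.

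**Formula interpretation.** The entries $\alpha{:}D_GA$ and $\alpha{:}C_{\mathcal G}A$ are equivalent to the respective formulas

$$\bigwedge_{\beta\sim_G\alpha}D_G[\beta]A\qquad\text{and}\qquad\bigwedge_{G\in\mathcal G}\ \bigwedge_{\beta\sim_G\alpha}D_G[\beta]C_{\mathcal G}A,$$

where $[f_1\cdots f_k]=[f_1]\cdots[f_k]$. The other entries translate by their clauses. After choosing a root, read the tree as a nested sequent, with $D_G$ for an edge labelled $G$. So every sequent expresses a formula of the language.

### Rules

A sequent is an **axiom** if some row contains both $+\varepsilon{:}p$ and $-\varepsilon{:}p$.

A rule acts on a *principal* signed entry in a row $x$ and has a family of *blocks*. There is one premise for each block, obtained by adding that block to the conclusion. In every rule except (L$\Box$), the principal entry is deleted from the premises.

**Non-modal rules.** The blocks are added to $x$.

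| Principal entry | Blocks |
|---|---|
| $\pm\alpha e{:}p$ | $\{\pm\alpha{:}\mathrm{post}(e,p)\}$ |
| $\pm\alpha{:}\neg A$ | $\{\mp\alpha{:}A\}$ |
| $+\alpha{:}A\wedge B$ | $\{+\alpha{:}A,\ +\alpha{:}B\}$ |
| $-\alpha{:}A\wedge B$ | $\{-\alpha{:}A\}$ and $\{-\alpha{:}B\}$ |
| $+\alpha{:}[e]A$ | $\{-\alpha{:}\mathrm{pre}(e)\}$ and $\{+\alpha e{:}A\}$ |
| $-\alpha{:}[e]A$ | $\{+\alpha{:}\mathrm{pre}(e),\ -\alpha e{:}A\}$ |

**(R$\Box$), with principal entry $-\alpha{:}\Box A$.** There is one block for each route $(G_1,\alpha_1)\cdots(G_n,\alpha_n)$ with $n\le N$. The block attaches a path of fresh rows

$$x\overset{G_1}{\text{ --- }}y_1\overset{G_2}{\text{ --- }}\cdots\overset{G_n}{\text{ --- }}y_n .$$

Row $y_i$ contains $+v$ for each $v\in\mathrm{Pre}(\alpha_i)$. Row $y_n$ also contains $-\alpha_n{:}A$.

**(L$\Box$), with principal entry $+\alpha{:}\Box A$.** Choose one route, of any length, and existing rows $x=x_0\sim_{G_1}x_1\sim_{G_2}\cdots\sim_{G_n}x_n$. Rows may repeat. We call this choice a *walk* ending at $(x_n,\alpha_n)$. The blocks are the following single entries:

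$$-v@x_i\quad(1\le i\le n,\ v\in\mathrm{Pre}(\alpha_i)),\qquad\text{and}\qquad(+\alpha_n{:}A)@x_n .$$

These rules form $\mathsf{DT}_N$. Derivations are well-founded trees with ordinal heights. We write $\vdash_NH$ for derivability, and $\vdash^\eta_NH$ for derivability with height at most $\eta$. For finite $N$, every rule has finitely many premises, so derivations are finite by König's lemma. Discarding premises of (R$\Box$), which we call *pruning*, shows that $\vdash_\omega H$ implies $\vdash_NH$.

**Example.** To derive $[!p]C_{\mathcal G}p$, apply the event rule and then (R$\Box$). In each premise, the last fresh row contains $+\varepsilon{:}p$ and $-(!p){:}p$. The atomic rule then gives an axiom.

### The closure and the finitary calculus

The *components* of an entry $u$ are the entries that occur in blocks for $+u$ or $-u$ in $\mathsf{DT}_\omega$. They are lighter than $u$. They are finitely many, because only finitely many histories are parallel to a given one.

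Let $\Sigma_0(H)$ be the least set that contains the entries of $H$ and is closed under taking components and under replacing a history by a parallel one. It is finite, by induction on weight.

Every entry in a derivation of $H$ belongs to $\Sigma_0(H)$. Its formula is therefore a subformula of a formula in $H$, or of a pre- or postcondition of an event model occurring in $H$. This is the **subformula property**.

The *closure* of $H$ is

$$\Sigma(H)=\Sigma_0(H)\cup\{\,\alpha{:}D_GA,\ \alpha{:}D_GC_{\mathcal G}A\ \mid\ \alpha{:}C_{\mathcal G}A\in\Sigma_0(H),\ G\in\mathcal G\,\}.$$

It is again closed under components and parallel replacement. The added entries are needed only in the metatheory. Put

$$b(H)=s2^s,\qquad\text{where } s=|\Sigma(H)|.$$

The calculus $\mathsf{DT}_{\rm fin}$ has the rules above, except that an instance of (R$\Box$) with conclusion $H$ uses the routes of length at most $b(H)$.

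## 4. Structural rules and cut elimination

A *morphism* $h:H\to H'$ is a map on rows such that:

- $hx\sim_Ghy$ for each edge $xy$ labelled $G$;
- every signed entry that occurs in $x$ occurs in $hx$.

A morphism preserves all the relations $\sim_G$. Adding entries, adding rows, deleting duplicates and merging adjacent rows all give morphisms. With one agent, so does merging any two rows. Hence part (b) below covers internal, external and dynamic weakening, contraction and merge.

**Theorem 2.** *Let $1\le N\le\omega$.*

*(a) Every rule of $\mathsf{DT}_N$ is hp-invertible.*

*(b) If $\vdash_N^\eta H$ and there is a morphism $H\to H'$, then $\vdash_N^\eta H'$.*

*Proof.* **Step 1: morphisms that respect multiplicities.** We first prove (b) when each row $x'$ of $H'$ includes the multiset sum of the rows in $h^{-1}(x')$. Use induction on $\eta$.

Axioms map to axioms. Otherwise apply the last rule to the image of its principal entry. For (L$\Box$), use the image of the walk. For (R$\Box$), extend $h$ by sending fresh rows to the corresponding fresh rows. Each old premise maps to the corresponding new premise, respecting multiplicities, so the induction hypothesis applies.

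**Step 2: inversion.** The rule (L$\Box$) is invertible by Step 1. Every other rule is determined by its principal entry $t$ and its row $x$. Let $P$ be one of its blocks. We show by induction on $\eta$ that $\vdash_N^\eta H,t@x$ implies $\vdash_N^\eta H,P$.

If $H,t@x$ is an axiom, then so is $H$, since $t$ is not of the form $\pm\varepsilon{:}p$. If this occurrence of $t$ is principal in the last inference, then $H,P$ is one of its premises. Otherwise apply the induction hypothesis to the premises and repeat the inference. Attaching fresh rows preserves every walk, so the inference remains correct.

**Step 3: contraction.** We show by induction on $\eta$ that $\vdash_N^\eta H,t@x,t@x$ implies $\vdash_N^\eta H,t@x$. Axioms are immediate. If the last inference deletes neither copy of $t$, contract in its premises and repeat it.

Otherwise, each premise has the form $H,t@x,P$ and has some height $\eta'<\eta$. Step 2 gives $\vdash_N^{\eta'}H,P,P$. If $P$ is a fresh path, identify its two copies by Step 1. Remove the finitely many duplicates by the induction hypothesis. This gives $\vdash_N^{\eta'}H,P$. Now apply the rule for $t$.

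**Step 4.** Any morphism respects multiplicities once we add enough duplicates to $H'$. Apply Step 1 and then Step 3. ∎

This proves part 1 of the Main Theorem.

**Lemma 3.** *A sequent is derivable in every $\mathsf{DT}_N$ if it contains any of the following:*

*(a) $+u$ and $-u$ in one row;*

*(b) $+\alpha{:}D_GA$ in a row $x$ and $-\alpha{:}D_GA$ in a row $y\sim_Gx$;*

*(c) $+\alpha{:}C_{\mathcal G}A$ and, in the same row, $-\alpha{:}D_GA$ or $-\alpha{:}D_GC_{\mathcal G}A$, where $G\in\mathcal G$.*

*Proof.* For (a), use induction on weight. The case $\varepsilon{:}p$ is an axiom. For other non-modal entries, apply the rules for both signs. For modal entries, apply (R$\Box$), and then apply (L$\Box$) along the fresh path with the same route. Every resulting premise has a lighter complementary pair in one row.

For (b) and (c), apply (R$\Box$) to the negative entry. In the case $D_GC_{\mathcal G}A$, apply it again to the resulting $C_{\mathcal G}$-entry. The fresh rows now form a walk for the positive entry. Apply (L$\Box$) along this walk and close all premises by (a). ∎

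**Theorem 4 (cut).** *If $\vdash_\omega H,-u@x$ and $\vdash_\omega H,+u@x$, then $\vdash_\omega H$.*

*Proof.* The main induction is on the weight of $u$. Repeated use of its hypothesis, with weakening, gives the following.

> $(*)$ Let $t_1,\dots,t_m$ be lighter than $u$. If $\vdash_\omega H,t_1@z_1,\dots,t_m@z_m$, and $\vdash_\omega H,\bar t_j@z_j$ for every $j$, then $\vdash_\omega H$.

Suppose first that $u$ is non-modal and not of the form $\varepsilon{:}p$. By the table, one sign of $u$ has a single block $\{t_1,\dots,t_m\}$, and the other sign has the blocks $\{\bar t_1\},\dots,\{\bar t_m\}$. Invert both given sequents and apply $(*)$.

Now let $u$ be modal or of the form $\varepsilon{:}p$. We use a side induction on the height of the derivation of $H,+u@x$.

*The sequent is an axiom.* Either $H$ is an axiom, or row $x$ of $H$ contains $-u$. In the second case, apply contraction to $H,-u@x$.

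*The displayed $+u$ is not principal.* The premises have the form $H_i,+u@x$, where the $H_i$ are the premises of an inference with conclusion $H$. Inverting that inference in $H,-u@x$ gives $H_i,-u@x$. The side hypothesis gives each $H_i$, and the inference gives $H$.

*The displayed $+u$ is principal.* Then $u=\alpha{:}\Box A$, and the last rule is (L$\Box$), with a route $\rho$ and rows $x_0,\dots,x_n$. Let $t_1@z_1,\dots,t_m@z_m$ list

$$+v@x_i\quad(1\le i\le n,\ v\in\mathrm{Pre}(\alpha_i))\qquad\text{and}\qquad(-\alpha_n{:}A)@x_n .$$

The premises are $H,+u@x,\bar t_j@z_j$. Weakening $H,-u@x$ and applying the side hypothesis gives $H,\bar t_j@z_j$ for each $j$.

Next, invert (R$\Box$) in $H,-u@x$ at the route $\rho$. This route is available because $N=\omega$. The map that fixes the rows of $H$ and sends each fresh row $y_i$ to $x_i$ is a morphism into $H,t_1@z_1,\dots,t_m@z_m$. That sequent is therefore derivable by Theorem 2, and $(*)$ gives $H$. ∎

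Induction on a derivation with cuts now removes all of them, which proves part 2.

The cut rule of [1] has different contexts in its two premises and merges the two cut rows. It follows from Theorem 4: glue the two trees at the cut rows, and weaken both premises to the glued context.

## 5. Finite proofs suffice

For finite $N$, the last reduction above can fail, because (L$\Box$) may use a route longer than $N$. We now show that nothing changes in the set of derivable sequents when $N$ is large enough.

Fix $H$, and put $\Sigma=\Sigma(H)$ and $s=|\Sigma|$. A set $r$ of signed entries from $\Sigma$ is *closed* if it satisfies these conditions.

- **(H1)** It does not contain both $+\varepsilon{:}p$ and $-\varepsilon{:}p$ for any $p$.
- **(H2)** If it contains the principal entry of a non-modal rule, it includes one of that rule's blocks.
- **(H3)** If $+\alpha{:}D_GB\in r$, $\alpha\sim_G\beta$, and $-v\notin r$ for all $v\in\mathrm{Pre}(\beta)$, then $+\beta{:}B\in r$.
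- **(H4)** If $+\alpha{:}C_{\mathcal G}A\in r$ and $G\in\mathcal G$, then $+\alpha{:}D_GA\in r$ and $+\alpha{:}D_GC_{\mathcal G}A\in r$.

A tree of closed rows, finite or infinite, is *coherent* if it also satisfies:

- **(E)** Two rows joined by an edge labelled $G'$ contain the same entries $+\alpha{:}D_GB$ with $G\subseteq G'$.

**Lemma 5.** *In a coherent tree, every instance of (L$\Box$) has a block that is already present.*

*Proof.* Suppose no block $-v@x_i$ is present. If $x_{i-1}$ contains $+\alpha_{i-1}{:}D_{G_i}B$, then so does $x_i$, by (E) along the path between them. By (H3), $x_i$ then contains $+\alpha_i{:}B$. This settles the case $\Box=D_G$.

For $\Box=C_{\mathcal G}$, the same observation and (H4) show by induction on $i\ge1$ that $x_i$ contains both $+\alpha_i{:}A$ and $+\alpha_i{:}C_{\mathcal G}A$. So the last block is present. ∎

A *witness* for $-\alpha{:}\Box A\in r$ consists of a route $(G_1,\alpha_1)\cdots(G_n,\alpha_n)$ and a coherent path with rows $r=r_0,r_1,\dots,r_n$ and labels $G_1,\dots,G_n$, such that

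$$+\mathrm{Pre}(\alpha_i)\subseteq r_i\quad(1\le i\le n),\qquad-\alpha_n{:}A\in r_n .$$

Coherence is a condition on individual rows and edges. So attaching a witness to a coherent tree, at a row with content $r$, preserves coherence.

**Theorem 6.** *If $N\ge b(H)$ and $\vdash_NH$, then $\vdash_\omega H$.*

*Proof.* Call a sequent *consistent* if it is not derivable in $\mathsf{DT}_\omega$. A *type* is a consistent single row that consists of exactly one of $+u,-u$ for each $u\in\Sigma$. There are at most $2^s$ types.

**Claim 1.** Every consistent sequent with entries in $\Sigma$ maps, by the identity on rows, into a coherent sequent whose rows are types.

By Theorem 4, for each row and each $u\in\Sigma$ we can add one of $\pm u$ and keep consistency. Do this, and delete duplicates. By Theorem 2, the result and each of its rows are consistent. By Lemma 3(a), no row contains a complementary pair. So the rows are types, and (H1) holds.

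A type that lacks a signed entry $t$ from $\Sigma$ contains $\bar t$. If (H2) failed, every premise of the rule in question would therefore contain a complementary pair. By Lemma 3(a), the sequent would be derivable. The same argument proves (H3), using (L$\Box$) with route $(G,\beta)$ and $x_1=x_0$. Conditions (H4) and (E) follow from Lemma 3(c) and 3(b).

**Claim 2.** Every negative modal entry $t=-\alpha{:}\Box A$ in a type $r$ has a witness of length at most $s2^s$ whose rows are types.

By contraction, $r$ with a second copy of $t$ is consistent. Apply (R$\Box$) of $\mathsf{DT}_\omega$ to that copy. Some premise is consistent. Apply Claim 1 to this premise. The first row still equals $r$, since $r$ is already a type. We obtain a witness made of types.

Take a shortest such witness. Suppose $(r_i,\alpha_i)=(r_j,\alpha_j)$ with $1\le i<j\le n$. Then deleting steps $i+1,\dots,j$ gives a shorter witness. So these pairs are distinct. At most $s$ histories $\beta$ are parallel to $\alpha$, because each gives an entry $\beta{:}\Box A$ of $\Sigma$. Hence $n\le s2^s$.

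**Conclusion.** Suppose that $H$ is consistent and $\vdash_NH$. By Claim 1 and Theorem 2, some coherent sequent of types is derivable in $\mathsf{DT}_N$. Among all such sequents choose one, $K$, with a derivation of least height. By (H1), $K$ is not an axiom.

Some premise of the last inference has a morphism into a coherent sequent of types:

- For a non-modal rule, some premise maps into $K$, by (H2).
- For (L$\Box$), some premise maps into $K$, by Lemma 5.
- For (R$\Box$), attach to the principal row a witness from Claim 2. Its route has length at most $N$, so the inference has a premise for that route. This premise maps into the enlarged tree.

By Theorem 2, the target of the morphism has a derivation of smaller height. This contradicts the choice of $K$. ∎

**Proof of part 3.** Pruning turns a derivation in $\mathsf{DT}_\omega$ into one in $\mathsf{DT}_{\rm fin}$.

For the converse, use induction on a derivation in $\mathsf{DT}_{\rm fin}$. Only an instance of (R$\Box$), with conclusion $J$ say, needs attention. By the induction hypothesis, its premises are derivable in $\mathsf{DT}_\omega$, and hence in $\mathsf{DT}_{b(J)}$. The inference itself belongs to $\mathsf{DT}_{b(J)}$. So $\vdash_{b(J)}J$, and Theorem 6 gives $\vdash_\omega J$.

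Invertibility, the structural rules and cut now transfer from Theorems 2 and 4. ∎

## 6. Completeness, termination and sharpness

**Lemma 7.** *If $\vdash_\omega H$, then $H$ is valid.*

*Proof.* An axiom has no realisation. It suffices to show that a realisation $\iota$ of the conclusion of a rule extends to a realisation of some premise. For the non-modal rules and (R$\Box$), this is the definition of $\Vdash$.

For (L$\Box$), the map $\iota$ sends the walk to a chain of worlds. If some $v\in\mathrm{Pre}(\alpha_i)$ fails at $\iota x_i$, then $\iota$ realises the premise for $-v@x_i$. Otherwise $\iota x_n\Vdash\alpha_n{:}A$, and $\iota$ realises the last premise. ∎

**Theorem 8.** *Given $H$ and a finite $N\ge1$, a terminating proof search returns one of the following:*

- *a derivation of $H$ in $\mathsf{DT}_N$;*
- *a finite description of a realisation of $H$, in which every negative modal entry of $H$ is refuted along a route of length at most $N$.*

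*Proof.* Put $\Sigma=\Sigma(H)$ and $s=|\Sigma|$.

**The search.** Treat rows as sets, and keep principal entries in the premises. Theorem 2 justifies this, and its proof is effective on finite derivations.

The rows of $H$ have *generation* $0$. All fresh rows created by (R$\Box$) at a row of generation $g$ have generation $g+1$. At a leaf that is not an axiom, perform one of the following steps, if possible.

1. Apply a non-modal rule, or an instance of (L$\Box$), none of whose blocks is present.
2. Apply (R$\Box$) to an entry in a row of generation less than $4^s$, unless it has already been applied to that entry and row on this branch.

Call a walk *live* if no $x_i$ with $i\ge1$ contains an entry $-v$ with $v\in\mathrm{Pre}(\alpha_i)$. Step 1 applies to $+\alpha{:}\Box A$ exactly when a live walk for it ends at some $(y,\beta)$ with $+\beta{:}A\notin y$. This is decidable, as it is a reachability question on finitely many pairs of a row and a history.

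On a branch, each row creates at most $sN$ rows, and generations are at most $4^s$. So the number of rows is bounded. Each use of step 1 adds a new signed entry from $\Sigma$ to some row. Thus all branches are finite. The search tree is finitely branching, so the search terminates.

If all leaves are axioms, we obtain a derivation. Otherwise, let $L$ be a leaf that is not an axiom.

**Making the leaf coherent.** Enlarge $L$ to $L^+$ in three stages.

- (i) For each $+\alpha{:}C_{\mathcal G}A$ in $L$ and each live walk for it ending at $(y,\beta)$, add $+\beta{:}C_{\mathcal G}A$ to $y$.
- (ii) Add the entries required by (H4).
- (iii) Whenever $+\beta{:}D_GB$ occurs in $y$, add it to every row $z\sim_Gy$.

Only positive modal entries from $\Sigma$ are added. So (H1) and (H2), which hold in $L$, still hold, and liveness is unchanged. Conditions (H4) and (E) hold by construction.

For (H3), suppose that $+\beta{:}D_GB$ is in row $z$ of $L^+$, that $\beta\sim_G\gamma$, and that $z$ contains no $-v$ with $v\in\mathrm{Pre}(\gamma)$. Before stage (iii), the entry occurred in some row $y\sim_Gz$. There are two cases.

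- It occurred there in $L$. Then the single step to $(z,\gamma)$ is a live walk. Since step 1 does not apply to $L$, row $z$ contains $+\gamma{:}B$.
- It was added at stage (ii). Then $B$ is $A$ or $C_{\mathcal G}A$, where $G\in\mathcal G$ and $y$ contains $+\beta{:}C_{\mathcal G}A$. This last entry was in $L$, or was added at the end of a live walk in stage (i). Starting or extending the walk with the step to $(z,\gamma)$ gives a live walk for a positive $C_{\mathcal G}A$-entry of $L$. So $z$ contains $+\gamma{:}A$, because step 1 does not apply, and it contains $+\gamma{:}C_{\mathcal G}A$ by stage (i).

Hence $L^+$ is coherent.

**Supplying all witnesses.** Let $S_k$ be the set of contents of the rows of $L^+$ of generation at most $k$. These sets are nonempty and form an increasing chain. There are at most $4^s$ possible contents, so $S_k=S_{k+1}$ for some $k<4^s$.

Step 2 does not apply to $L$. So every negative modal entry in a member of $S_k$ has a witness of length at most $N$ with rows in $S_{k+1}=S_k$. Choose one witness for each such member and entry.

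Start with the part of $L^+$ of generation $0$. Attach the chosen witnesses at its rows, then at all the new rows, and so on. The union is a coherent tree $K$. The initial tree and the finitely many chosen witnesses describe it completely.

**The model.** Take the rows of $K$ as worlds, with the relations $\sim_{\{a\}}$ of the tree. Make $p$ true at exactly the rows that contain $+\varepsilon{:}p$. We show by induction on weight that

$$+u\in x\ \text{ implies }\ x\Vdash u,\qquad-u\in x\ \text{ implies }\ x\nVdash u.$$

For $\varepsilon{:}p$, use (H1). For the other non-modal entries, use (H2). A negative modal entry is refuted along its attached witness, by the induction hypothesis.

For $+\alpha{:}\Box A$, take a route and a chain with $x_i\Vdash\mathrm{Pre}(\alpha_i)$ for all $i\ge1$. By the induction hypothesis, no block $-v@x_i$ is present. Lemma 5 gives $+\alpha_n{:}A\in x_n$, so $x_n\Vdash\alpha_n{:}A$.

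The inclusion of the rows of $H$ in $K$ is the required realisation. ∎

**Proof of part 4.** Soundness follows from Lemma 7 and part 3. For the remaining claims, run the search with $N=\max(1,b(H))$. If it returns a realisation, then $H$ is not valid. Otherwise it returns a derivation in $\mathsf{DT}_N$. Every sequent $J$ in that derivation has $\Sigma(J)\subseteq\Sigma(H)$, so $b(J)\le N$. Pruning gives a derivation in $\mathsf{DT}_{\rm fin}$. ∎

**Proof of part 5.** Take two agents $a,a'$, and let $C=C_{\{\{a\},\{a'\}\}}$. For $n\ge2$, use two lists of $n$ atoms to encode integers $X,Y\in[0,2^n-1]$. Let $\theta$ be the conjunction of the following statements:

- $K_aq\vee K_a\neg q$, for every bit $q$ of $X$;
- $K_{a'}q\vee K_{a'}\neg q$, for every bit $q$ of $Y$;
- $Y=X$ or $Y=X+1$.

The formula $\theta$ can be written with $O(n)$ distinct subformulas, since each carry in $X+1$ is the conjunction of the previous carry and one bit. So the single row

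$$H_n=\{\,+\varepsilon{:}C\theta,\ \ +\varepsilon{:}(X=0),\ \ -\varepsilon{:}C(X\ne2^n-1)\,\}$$

has $|\Sigma(H_n)|=O(n)$.

The sequent $H_n$ is not valid. Take as worlds the pairs $(X,Y)$ in the given range with $Y\in\{X,X+1\}$. Let $a$ observe $X$ and let $a'$ observe $Y$. The path $(0,0),(0,1),(1,1),\dots$ reaches $X=2^n-1$, so the world $(0,0)$ realises $H_n$.

In any realisation of $H_n$, the formula $\theta$ holds at all reachable worlds. An $a$-step preserves $X$. An $a'$-step preserves $Y$, and so changes $X$ by at most one. Refuting the negative entry therefore requires a route of length at least $2^n-1$.

By Theorem 8, the invalid sequent $H_n$ is derivable in $\mathsf{DT}_{2^n-2}$. All sequents in that derivation have closures of size $O(n)$. For any bound $2^{o(s)}$ and all large $n$, pruning turns it into a derivation that uses that bound. ∎

## 7. Interpolation

In this section no $C_{\mathcal G}$ occurs, not even inside event models. Interpolants may contain $\top$ and $\bot$.

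Let $\mathrm{Ag}(A)$ be the union of the groups $G$ such that $D_G$ occurs in $A$, including occurrences inside event models. Let $\mathrm{Lit}(A)$ be the set of signed atoms $\pm p$ such that $\pm\varepsilon{:}p$ can be reached from $+\varepsilon{:}A$ by repeatedly passing to a member of a block.

For a formula without events, $\mathrm{Lit}(A)$ records the usual polarities of its atoms. In general it involves only atoms that occur in $A$. The blocks for $+u$ and $-u$ contain the same entries with opposite signs. So starting from $-\varepsilon{:}A$ yields exactly the opposites of the members of $\mathrm{Lit}(A)$.

**Theorem 9.** *If $A\to B$ is valid, one can compute a formula $I$, without events or common knowledge, such that $A\to I$ and $I\to B$ are valid and*

$$\mathrm{Lit}(I)\subseteq\mathrm{Lit}(A)\cap\mathrm{Lit}(B),\qquad\mathrm{Ag}(I)\subseteq\mathrm{Ag}(A)\cap\mathrm{Ag}(B).$$

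*Proof.* Take a finite derivation of the single row $\{+\varepsilon{:}A,-\varepsilon{:}B\}$, and call this row the *root*. Give the first entry colour 1 and the second colour 2. Entries in a block inherit the colour of the principal entry. Put $\mathrm{Ag}_1=\mathrm{Ag}(A)$ and $\mathrm{Ag}_2=\mathrm{Ag}(B)$. A modal rule of colour $i$ has its group included in $\mathrm{Ag}_i$. In particular, every edge label is included in $\mathrm{Ag}_1$ or in $\mathrm{Ag}_2$.

If a row contains an entry of colour $i$, then every label on its path from the root meets $\mathrm{Ag}_i$. This holds initially and is preserved upwards, because a rule for $D_G$ sends entries only across edges whose labels include $G$.

Call a row *shared* if every label on its path from the root meets $\mathrm{Ag}_1\cap\mathrm{Ag}_2$. By the last two paragraphs, a row that contains both colours is shared.

An *$i$-realisation* is defined like a realisation, with two changes. Only entries of colour $i$ are considered. An edge $xy$ labelled $G$ requires only $\iota x\sim_a\iota y$ for $a\in G\cap\mathrm{Ag}_i$.

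For each sequent in the derivation, we construct a combination $\Theta$, using $\wedge,\vee,\top,\bot$, of expressions $F@x$. Here $x$ is a shared row, and $F$ satisfies the syntactic conditions on $I$. The expression $F@x$ is true under $\iota$ if $F$ holds at $\iota x$. We ensure that

> $\Theta$ is true under every 1-realisation and false under every 2-realisation.

**Axioms.** If both complementary atoms have colour 1, take $\bot$. If both have colour 2, take $\top$. Otherwise their row $x$ is shared. Take $p@x$ if $+\varepsilon{:}p$ has colour 1, and $(\neg p)@x$ if it has colour 2. The polarity condition holds by the definition of $\mathrm{Lit}$.

**Non-modal rules and (L$\Box$).** Suppose the principal entry has colour 1. A 1-realisation of the conclusion is a 1-realisation of some premise, as in Lemma 7. For (L$\Box$), this uses $G\subseteq\mathrm{Ag}_1$. A 2-realisation of the conclusion is a 2-realisation of every premise. So we take the disjunction of the combinations for the premises. For colour 2, symmetrically, take their conjunction.

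**(R$\Box$) of colour 1.** Let the operator be $D_G$ and the principal row be $x$. Put $G'=G\cap\mathrm{Ag}_2$. Premise $j$ has one fresh row $y$ and a combination $\Theta_j$.

If $y$ is not shared, it does not occur in $\Theta_j$, and we put $\Theta_j'=\Theta_j$. Otherwise $x$ is shared and $G'\neq\emptyset$. By distributivity, write $\Theta_j$ as $\bigvee_k(\Phi_k\wedge F_k@y)$, where $y$ does not occur in any $\Phi_k$. Put

$$\Theta_j'=\bigvee_k\big(\Phi_k\wedge(\neg D_{G'}\neg F_k)@x\big).$$

Let $\Theta=\bigvee_j\Theta_j'$. The syntactic conditions are preserved, since $G'\subseteq\mathrm{Ag}_1\cap\mathrm{Ag}_2$.

A 1-realisation of the conclusion extends to a 1-realisation of some premise $j$, with $\iota y\sim_G\iota x$. So it makes $\Theta_j'$ true.

Now take a 2-realisation of the conclusion. Row $y$ has no entry of colour 2. So the realisation extends to every premise by any choice of $\iota y$ with $\iota y\sim_a\iota x$ for all $a\in G'$. One such choice is $\iota y=\iota x$. All these extensions falsify $\Theta_j$, so every $\Theta_j'$ is false.

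**(R$\Box$) of colour 2.** This case is dual. Put $G'=G\cap\mathrm{Ag}_1$. If $y$ is shared, write $\Theta_j$ as $\bigwedge_k(\Phi_k\vee F_k@y)$ and replace each $F_k@y$ by $(D_{G'}F_k)@x$. Otherwise leave $\Theta_j$ unchanged. Take the conjunction over $j$. The verification is the previous one with the colours, and truth and falsity, exchanged.

The end sequent has only the root row, so its combination $\Theta$ amounts to a formula $I$. Any world satisfying $A$ gives a 1-realisation, and so satisfies $I$. Any world falsifying $B$ gives a 2-realisation, and so falsifies $I$. ∎

This proves part 6 and completes the proof of the Main Theorem.

## References

1. C. Lerouvillois, F. Poggiolesi. Dynamic hypersequents for public announcement logic. arXiv:2510.24165, 2025.
2. C. Lerouvillois, F. Poggiolesi. Dynamic proof theory for dynamic epistemic logic. arXiv:2609.37440, 2026.
3. C. Lerouvillois, L. Straßburger. Going deep inside public announcement logic. arXiv:2611.21157, 2026.
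4. A. Baltag, L. Moss, S. Solecki. The logic of public announcements, common knowledge, and private suspicions. *TARK*, 1998.
5. H. van Ditmarsch, W. van der Hoek, B. Kooi. *Dynamic Epistemic Logic*. Springer, 2007.
6. Y. N. Wáng, T. Ågotnes. Public announcement logic with distributed knowledge: expressivity, completeness and complexity. *Synthese* 190, 2013.
7. K. Brünnler, T. Studer. Syntactic cut-elimination for common knowledge. *Annals of Pure and Applied Logic* 160, 2009.
8. G. Jäger, M. Kretz, T. Studer. Cut-free common knowledge. *Journal of Applied Logic* 5, 2007.
9. B. Hill, F. Poggiolesi. Common knowledge: finite calculus with a syntactic cut-elimination procedure. *Logique et Analyse* 58, 2015.
10. J. Rooduijn, L. Zenger. An analytic proof system for common knowledge logic over S5. *Advances in Modal Logic*, 2022.
11. M. Bílková, W. Fussner, R. Kuznets. Agent interpolation for knowledge. arXiv:2505.23401, 2025.
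12. R. Murai, S. Liu, K. Sano. Analytic cut in epistemic logics with distributed knowledge. arXiv:2606.31886, 2026.
13. P. Balbiani, H. van Ditmarsch, A. Herzig, T. de Lima. Tableaux for public announcement logics. *Journal of Logic and Computation* 20, 2010.
14. G. Aucher, F. Schwarzentruber. On the complexity of dynamic epistemic logic. *TARK*, 2013.
15. M. Fischer, R. Ladner. Propositional dynamic logic of regular programs. *Journal of Computer and System Sciences* 18, 1979.
16. M. Fitting, R. Kuznets. Modal interpolation via nested sequents. *Annals of Pure and Applied Logic* 166, 2015.
17. J. van Benthem, J. van Eijck, B. Kooi. Logics of communication and change. *Information and Computation* 204, 2006.
18. A. Baltag, S. Smets. Learning what others know. *LPAR-23*, 2020.
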